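\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newcommand{\ov}{\overline}
\newcommand{\E}{\mathcal{E}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of Dousse's generalisation of a theorem of Andrews to overpartitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2014, Dousse extended to overpartitions a theorem of Andrews which contains Schur's partition identity. We give a short, self-contained proof of her result. Two elementary bijections show that the generating function satisfies a first-order $q$-difference equation in the variable counting non-overlined parts, and an involution supplies the initial value.
\end{abstract}

\maketitle

\section{Introduction}

We write a partition of $n$ as $\lambda_1+\cdots+\lambda_s$, with positive integer parts $\lambda_1\geq\cdots\geq\lambda_s$. Allowing an overline on the first copy of each part size gives the overpartitions of $n$. Thus $3$ has eight overpartitions: $3$, $\ov3$, $2+1$, $\ov2+1$, $2+\ov1$, $\ov2+\ov1$, $1+1+1$ and $\ov1+1+1$.

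The identities considered here descend from a result of Schur~\cite{Schur}.

\begin{theorem}[Schur]\label{schur}
The partitions of $n$ into distinct parts not divisible by $3$ are equinumerous with the partitions of $n$ in which consecutive parts differ by at least $3$, and by more than $3$ when the smaller is a multiple of $3$.
\end{theorem}

Among its proofs are those of Andrews~\cite{AndrewsSchur} by recurrences, of Bressoud~\cite{Bressoud} by a bijection, and of Alladi and Gordon~\cite{AG} by weighted words. Lovejoy~\cite{Lovejoy} found a version for overpartitions, of which Dousse gave three further proofs in~\cite{Dousse14}.

Andrews~\cite{Andrews} placed Theorem~\ref{schur} in an infinite family, whose statement needs some notation. Fix positive integers $a(1),\dots,a(r)$ and $N$ with
\[
a(1)+\cdots+a(j-1)<a(j)\quad(1\leq j\leq r),\qquad a(1)+\cdots+a(r)\leq N.
\]
The non-empty subsets of $A=\{a(1),\dots,a(r)\}$ have distinct sums, and these sums form a set $A'\subseteq\{1,\dots,N\}$. For $\alpha\in A'$, we write $w(\alpha)$ for the number of its summands and $v(\alpha)$ for the least of them. The residue of $m$ modulo $N$ in $\{1,\dots,N\}$ is denoted by $\beta_N(m)$. Finally, $A_N$ and $A'_N$ consist of the positive integers $m$ with $\beta_N(m)\in A$ and $\beta_N(m)\in A'$ respectively.

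\begin{theorem}[Andrews]\label{andrews}
The partitions of $n$ into distinct elements of $A_N$ are equinumerous with the partitions $\lambda_1+\cdots+\lambda_s$ of $n$ into elements of $A'_N$ such that, for $1\leq i<s$,
\[
\lambda_i-\lambda_{i+1}\geq Nw(\beta_N(\lambda_{i+1}))+v(\beta_N(\lambda_{i+1}))-\beta_N(\lambda_{i+1}).
\]
\end{theorem}

Our subject is the following extension, the main theorem of~\cite{Dousse}. We set $\chi(\lambda_i)=1$ when the part $\lambda_i$ carries an overline, and $\chi(\lambda_i)=0$ when it does not.

\begin{theorem}[Dousse]\label{main}
Among the overpartitions $\lambda_1+\cdots+\lambda_s$ of $n$ with exactly $k$ non-overlined parts, let $D(A_N;k,n)$ count those with all parts in $A_N$, and let $E(A'_N;k,n)$ count those with all parts in $A'_N$ such that, for $1\leq i<s$,
\begin{equation}\label{gap}
\lambda_i-\lambda_{i+1}\geq N\bigl(w(\beta_N(\lambda_{i+1}))-1+\chi(\lambda_{i+1})\bigr)+v(\beta_N(\lambda_{i+1}))-\beta_N(\lambda_{i+1}).
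\end{equation}
Then $D(A_N;k,n)=E(A'_N;k,n)$ for all $k,n\geq0$.
\end{theorem}

(A parenthesis is misplaced in the statement in the 2014 preprint of~\cite{Dousse}. Condition~\eqref{gap} is the one used in the proof there, and restated in~\cite{DousseUnif}.) Taking $k=0$ gives Theorem~\ref{andrews}. Taking $N=3$ and $A=\{1,2\}$ gives Lovejoy's theorem, and Schur's if also $k=0$.

We know of two earlier proofs of Theorem~\ref{main}. The original one~\cite{Dousse} derives a $q$-difference equation of order $r$ in a variable counting all the parts. It solves this equation by induction on $r$, using conversions to recurrences, $q$-binomial identities and Appell's comparison theorem. The second~\cite{DousseUnif} adapts this method to coloured overpartitions. Corteel and Lovejoy~\cite{CL} proved the case $k=0$ by iterating a bijection, and Velenik~\cite{Velenik} extended their construction to a different, asymmetric, overpartition identity.

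We do not keep track of the number of parts. Instead, we vary the parameter $d$ which counts non-overlined parts, and show that the generating function $f(d)$ for $E(A'_N;k,n)$ satisfies
\begin{equation}\label{qdiff}
f(dq^N)=f(d)\prod_{j=1}^r\bigl(1-dq^{a(j)}\bigr)
\end{equation}
and $f(-1)=1$. These two facts determine $f$. The proof uses no $q$-series identity, and does not assume Theorem~\ref{schur} or Theorem~\ref{andrews}.

Several ingredients have precedents. Sorting by the smallest part, and splitting off its largest summand $a(j)$, comes from~\cite{Andrews} and~\cite[Section~2]{Dousse}. Trading an overline for an increase of the preceding parts is the idea behind the generalised staircases of~\cite{LovejoyAsym,Velenik}. Iterating an equation in a parameter, and then finding the constant from one special value, is how Andrews and Askey~\cite{AA} proved Ramanujan's ${}_1\psi_1$ summation. What we have not found in the literature is the direct derivation of~\eqref{qdiff} by the bijections of Lemmas~\ref{last} and~\ref{rotate}.

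Section~\ref{sec:eq} establishes~\eqref{qdiff}, and Section~\ref{sec:eval} solves it. We write $(a;q)_M=\prod_{i=0}^{M-1}(1-aq^i)$, allowing $M=\infty$. All series are formal power series in $q$ whose coefficients are polynomials in $d$.

\section{A first-order $q$-difference equation for the generating function}\label{sec:eq}

We begin by rewriting the difference conditions. For $m\in A'_N$ with residue $\beta=\beta_N(m)$, put
\[
\rho(m):=m-\beta+N(w(\beta)-1)+v(\beta).
\]
Then~\eqref{gap} reads
\begin{equation}\label{adm}
\lambda_i\geq\rho(\lambda_{i+1})+N\chi(\lambda_{i+1})\qquad(1\leq i<s).
\end{equation}
Directly from the definition,
\begin{equation}\label{rho}
\rho(m+N)=\rho(m)+N,\qquad \rho(a(j))=a(j),\qquad \rho(a(j)+\alpha)=\rho(\alpha)+N,
\end{equation}
where $1\leq j\leq r$ and $\alpha$ is any element of $A'$ smaller than $a(j)$. The last equality holds because the summands of such an $\alpha$ are all smaller than $a(j)$, so adding $a(j)$ raises $w$ by one and leaves $v$ unchanged.

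Call a finite sequence of elements of $A'_N$, each with or without an overline, \emph{admissible} if it satisfies~\eqref{adm}. We have $\rho(m)=m$ when $w(\beta)=1$, and $\rho(m)\geq m-\beta+N+v(\beta)>m$ otherwise. Hence an admissible sequence is non-increasing, and an overlined part is smaller by at least $N$ than every part before it. The admissible sequences are therefore exactly the overpartitions counted by $E(A'_N;k,n)$, and \eqref{adm} is the only condition we shall need to check.

Set $a(r+1):=N+a(1)$, the least element of $A'_N$ exceeding $N$. For $1\leq j\leq r+1$, let $\E_j$ be the set of admissible sequences with no non-overlined part smaller than $a(j)$. All parts before an overlined part are at least $a(r+1)$, so an admissible sequence belongs to $\E_j$ exactly when
\begin{equation}\label{crit}
\text{it is empty, or its last part is at least $a(j)$, or its last part is overlined.}
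\end{equation}
Give a sequence with sum $n$ and $k$ non-overlined parts the weight $d^kq^n$, and let $f_j(d)$ be the total weight of $\E_j$. Since $\E_1$ contains every admissible sequence,
\[
f(d):=f_1(d)=\sum_{k,n\geq0}E(A'_N;k,n)\,d^kq^n.
\]

Our first bijection changes only the last part.

\begin{lemma}\label{last}
For $1\leq j\leq r$, we have $f_{j+1}(d)=\bigl(1-dq^{a(j)}\bigr)f_j(d)$.
\end{lemma}

\begin{proof}
By~\eqref{crit}, an admissible sequence $\lambda_1+\cdots+\lambda_s$ lies in $\E_j\setminus\E_{j+1}$ exactly when it has a non-overlined last part with $a(j)\leq\lambda_s<a(j+1)$. The elements of $A'_N$ in this range are the elements of $A'$ with largest summand $a(j)$. So there are two cases. In both, the condition on $\lambda_{s-1}$ is void if $s=1$.

\emph{Case 1: $\lambda_s=a(j)$.} By~\eqref{rho}, the only inequality of~\eqref{adm} involving $\lambda_s$ is $\lambda_{s-1}\geq a(j)$. Deleting $\lambda_s$ is thus a bijection onto the admissible sequences which are empty or have last part at least $a(j)$.

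\emph{Case 2: $\lambda_s=a(j)+\alpha$, with $\alpha\in A'$ and $\alpha<a(j)$.} By~\eqref{rho}, the only inequality involving $\lambda_s$ is $\lambda_{s-1}\geq\rho(\alpha)+N$. This is precisely the inequality imposed by a last part $\ov\alpha$. Replacing $\lambda_s$ by $\ov\alpha$ is thus a bijection onto the admissible sequences whose last part is overlined and smaller than $a(j)$.

The two images are disjoint, and by~\eqref{crit} their union is $\E_j$. Both operations divide the weight by $dq^{a(j)}$. Hence $f_j(d)-f_{j+1}(d)=dq^{a(j)}f_j(d)$.
\end{proof}

Our second bijection rotates the overlines.

\begin{lemma}\label{rotate}
We have $f_{r+1}(d)=f(dq^N)$.
\end{lemma}

\begin{proof}
Let $\lambda$ be any sequence of $s$ elements of $A'_N$, each with or without an overline. Move every overline one place to the left, an overline on the first part going to the last part. Then add $N$ to each part which is now non-overlined. The resulting sequence $\mu$ is given by
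\[
\chi(\mu_i)=\chi(\lambda_{i+1}),\qquad \mu_i=\lambda_i+N-N\chi(\mu_i)\qquad(1\leq i\leq s),
\]
where $\chi(\lambda_{s+1})$ means $\chi(\lambda_1)$. The empty sequence is sent to itself. Both steps can be undone, so $\lambda\mapsto\mu$ is a bijection onto the sequences of the same kind whose non-overlined parts are all at least $a(r+1)$.

For $1\leq i<s$, the first equality of~\eqref{rho} gives $\rho(\mu_{i+1})+N\chi(\mu_{i+1})=\rho(\lambda_{i+1})+N$. Subtracting this from $\mu_i=\lambda_i+N-N\chi(\lambda_{i+1})$, we get
\[
\mu_i-\rho(\mu_{i+1})-N\chi(\mu_{i+1})=\lambda_i-\rho(\lambda_{i+1})-N\chi(\lambda_{i+1}).
\]
So $\mu$ is admissible if and only if $\lambda$ is, and the map restricts to a bijection from $\E_1$ to $\E_{r+1}$. It turns the weight $d^kq^n$ into $d^kq^{n+kN}=(dq^N)^kq^n$.
\end{proof}

For example, let $N=7$ and $A=\{1,2,4\}$. For $j=3$, Lemma~\ref{last} sends $9+4$ to $9$, and $9+6$ to $9+\ov2$. Lemma~\ref{rotate} sends $\ov{15}+\ov8+3$ first to $\ov{15}+8+\ov3$ and then to $\ov{15}+15+\ov3$.

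Lemma~\ref{last} for $j=1,\dots,r$ gives $f_{r+1}(d)=f(d)\prod_{j=1}^r(1-dq^{a(j)})$. Together with Lemma~\ref{rotate}, this is equation~\eqref{qdiff}.

\section{Evaluating $f(d)$ by iteration}\label{sec:eval}

It remains to find one value of $f$.

\begin{lemma}\label{initial}
We have $f(-1)=1$.
\end{lemma}

\begin{proof}
The inequalities~\eqref{adm} do not involve $\chi(\lambda_1)$. Adding or removing the overline on $\lambda_1$ is therefore an involution on the non-empty admissible sequences. It preserves the sum and changes the number of non-overlined parts by one. At $d=-1$ these sequences cancel in pairs, and only the empty one is left.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Applying~\eqref{qdiff} $M$ times, we obtain
\[
f(dq^{MN})=f(d)\prod_{j=1}^r(dq^{a(j)};q^N)_M.
\]
The left-hand side is congruent to $f(0)$ modulo $q^{MN}$, so letting $M\to\infty$ gives
\[
f(0)=f(d)\prod_{j=1}^r(dq^{a(j)};q^N)_\infty.
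\]
Setting $d=-1$ and using Lemma~\ref{initial}, we find $f(0)=\prod_{j=1}^r(-q^{a(j)};q^N)_\infty$. Therefore
\[
f(d)=\prod_{j=1}^r\frac{(-q^{a(j)};q^N)_\infty}{(dq^{a(j)};q^N)_\infty}=\prod_{m\in A_N}\frac{1+q^m}{1-dq^m}.
\]
In the last product, the factor $1+q^m$ records whether $\ov m$ occurs, and $1/(1-dq^m)$ records the non-overlined copies of $m$. The coefficient of $d^kq^n$ is thus $D(A_N;k,n)$, as required.
\end{proof}

\section{Conclusion}

The same argument gives the refinement by residue classes obtained in~\cite{DousseUnif}. Multiply the weight of a sequence by a variable $u_j$ for each part whose residue has $a(j)$ as a summand. In Lemma~\ref{last}, both operations remove one summand $a(j)$ and no other, so the factor there becomes $1-du_jq^{a(j)}$. The maps of Lemmas~\ref{rotate} and~\ref{initial} change no residue. Hence the refined generating function is
\[
\prod_{j=1}^r\frac{(-u_jq^{a(j)};q^N)_\infty}{(du_jq^{a(j)};q^N)_\infty}.
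\]
For $d=0$ this recovers a refinement of Theorem~\ref{andrews} due to Corteel and Lovejoy~\cite{CL}.

The overlines are useful even if one only wants the theorems of Schur and Andrews. Those theorems concern $f(0)$, which equation~\eqref{qdiff} links to the trivial value $f(-1)$. Because of this step, the proof as written is not a direct bijection between the two sides of Theorem~\ref{main}. It would be interesting to know whether Lemmas~\ref{last} and~\ref{rotate} lead to one, and how it would compare with the bijection of~\cite{CL} when $k=0$.

\end{document}
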